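\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\Hom{{\rm Hom}}
\def\Gr{{\rm Gr}}
\def\rep{{\rm rep}}
\def\Mat{{\rm Mat}}
\def\Res{{\rm Res}\,}
\def\im{{\rm Im}\,}
\def\ddim{{\bf dim}\,}
\def\ctop{c_{\rm top}}
\def\N{\mathbb N}\def\Z{\mathbb Z}\def\Q{\mathbb Q}
\def\C{\mathbb C}\def\F{\mathbb F}\def\P{\mathbb P}
\def\bd{{\bf d}}\def\be{{\bf e}}\def\bff{{\bf f}}\def\bv{{\bf v}}\def\bu{{\bf u}}
\def\<{\langle}\def\>{\rangle}

\title[Generic variables along rays]{Generic variables along rays in acyclic cluster algebras:\\ Frobenius congruences and positivity}
\author{Claude}
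\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Q$ be an acyclic quiver and let $X_{\bd}$ be the generic variable of dimension $\bd$. For an affine quiver, $X_{k\bd}=X_{\bd}^k$. This identity fails for wild quivers, and we study what replaces it. We prove that $X_{p\bd}\equiv X_{\bd}^p$ modulo $p$ for every $Q$, every $\bd$ and every prime $p$. Thus the Frobenius map sends the generic basis into itself.

We then show that certain coefficients of $X_{k\bd}$ are polynomials in $k$ whose leading terms are signed volumes of quiver moduli spaces. We also give a parity condition under which all coefficients are non-negative. For a wild Kronecker quiver, this determines exactly which imaginary rays contain infinitely many positive generic variables.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Outside finite type, the cluster monomials do not span a cluster algebra, and one has to choose further elements in order to get a basis. For an acyclic quiver $Q$, Dupont \cite{Dup} proposed the values $X_{\bd}$ of the Caldero-Chapoton map \cite{CC} at general representations. He called them \emph{generic variables} and proved that they form a basis in affine type $\tilde{\mathbb A}$. The other affine types were treated in \cite{DXX}, and Geiss, Leclerc and Schr\"oer \cite{GLS} proved the basis property for all acyclic quivers.

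In affine type the basis is explicit because of the identity $X_{k\delta}=X_\delta^k$, where $\delta$ is the minimal imaginary root. This identity reflects the splitting of a general representation of dimension $k\delta$. On a wild ray the general representations do not split. Their quiver grassmannians have dimensions of order $k^2$, and the definition gives no relation between $X_{\bd}$ and $X_{k\bd}$. Positivity can also be lost, as Derksen, Weyman and Zelevinsky observed \cite[Example 3.6]{DWZ}. Fei \cite{Fei} has recently computed characteristic classes of flag varieties of general representations, and his examples include further negative Euler characteristics.

In this article we test the generic basis against two properties expected of a canonical basis. The first one is compatibility with the Frobenius map. It was predicted by Fock and Goncharov \cite{FG} and proved for theta functions by Mandel \cite{Man}. It is a real restriction on a basis, since it fails for the Caldero-Zelevinsky basis \cite{CZ} of the Kronecker cluster algebra. We prove that the generic basis of every acyclic cluster algebra has this property. A general representation of dimension $p\bd$ need not have any useful symmetry, so we work with characteristic classes and localize them with respect to a subgroup $(\Z/p)^2$ of $PGL_p(\C)$.

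The second property is positivity in the sense of Sherman and Zelevinsky \cite{SZ}. We show that it is governed by parities. An even-dimensional moduli space orthogonal to $\bd$ forces a negative coefficient in all large multiples of $\bd$. On the other hand, some wild rays contain infinitely many positive generic variables. The proof of the latter fact uses the Fourier transform method of Nakajima \cite{Nak} and of Kimura and Qin \cite{KQ}; our addition to it is a parity argument.

These results fall short of a full description of wild generic variables. They concern acyclic quivers only, the congruence is proved modulo $p$ and not modulo higher powers of $p$, and one case of the positivity problem remains open in rank two.

Section \ref{s:background} fixes the notations and states the results. Section \ref{s:frobenius} contains the proof of the congruence. Moduli spaces appear in section \ref{s:moduli} and the parity condition in section \ref{s:parity}. Section \ref{s:examples} deals with generalized Kronecker quivers, and section \ref{s:questions} lists what we could not prove.

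\section{Background and main results}\label{s:background}

All representations and varieties are defined over $\C$.

\subsection{Quiver grassmannians of general representations}

Let $Q=(Q_0,Q_1)$ be a finite quiver without oriented cycles. We write $\alpha_i$ for the standard basis vectors of $\Z^{Q_0}$ and
$$\<\bd,\be\>=\sum_{i\in Q_0}d_ie_i-\sum_{(i\to j)\in Q_1}d_ie_j$$
for the Euler form. Dimension vectors are ordered componentwise. For $\bd\in\N^{Q_0}$, we denote by $\rep(Q,\bd)$ the vector space of representations on the spaces $\C^{d_i}$. A property holds for a \emph{general} representation if it holds on a dense open subset. The \emph{quiver grassmannian} $\Gr_{\be}(M)$ is the projective scheme of subrepresentations of $M$ of dimension $\be$.

For $0\le\be\le\bd$, set
$$Y(\be,\bd)=\prod_{i\in Q_0}\Gr(e_i,\C^{d_i}),\qquad
\mathcal E(\be,\bd)=\bigoplus_{(i\to j)\in Q_1}\Hom(\mathcal S_i,\mathcal Q_j),$$
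where $\mathcal S_i$ and $\mathcal Q_i$ are the tautological subbundle and quotient bundle of the $i$-th factor. The next lemma is well known, see \cite{Sch,Fei}.

\begin{lemma}\label{l:chern}
Let $M\in\rep(Q,\bd)$ be general, $Y=Y(\be,\bd)$ and $\mathcal E=\mathcal E(\be,\bd)$. Then $\Gr_{\be}(M)$ is the zero scheme of a transverse section of $\mathcal E$. It is either empty or smooth of pure dimension $\<\be,\bd-\be\>$. Its Euler characteristic is
$$\chi_{\be}(\bd)=\int_Y c(T_Y)\,c(\mathcal E)^{-1}\,\ctop(\mathcal E).$$
\end{lemma}

\begin{proof}
A representation $M$ defines a section of $\mathcal E$ with zero scheme $\Gr_{\be}(M)$. These sections generate $\mathcal E$, so a general one is transverse by generic smoothness. Its zero scheme has class $\ctop(\mathcal E)$ and normal bundle $\mathcal E$. The formula is then the Gauss-Bonnet theorem.
\end{proof}

We put $\chi_{\be}(\bd)=0$ unless $\be$ is an integer vector with $0\le\be\le\bd$.

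\subsection{Generic variables}

Let $\mathcal A(Q)\subset\Z[\bu^{\pm1}]$ be the coefficient-free cluster algebra with initial seed $(Q,\bu)$. The \emph{generic variable} of dimension $\bd\in\N^{Q_0}$ is
\begin{equation}\label{e:X}
X_{\bd}=\sum_{\be}\chi_{\be}(\bd)\prod_{i\in Q_0}u_i^{-\<\be,\alpha_i\>-\<\alpha_i,\bd-\be\>}.
\end{equation}
For $\bd\in\Z^{Q_0}$ with positive part $[\bd]_+$, one sets $X_{\bd}=X_{[\bd]_+}\prod_{d_i<0}u_i^{-d_i}$. An element of $\mathcal A(Q)$ is \emph{positive} if its Laurent expansion in every cluster has non-negative coefficients.

\subsection{Orthogonal moduli spaces}

Fix $\bd\in\N^{Q_0}$ and put $\theta=\<\bd,-\>$. A non-zero representation $S$ is \emph{$\theta$-stable} if $\theta(\ddim S)=0$ and $\theta(\ddim S')<0$ for all subrepresentations $0\ne S'\subsetneq S$.

\begin{defi}
A dimension vector $\bff$ is \emph{adapted} to $\bd$ if there is a $\theta$-stable representation of dimension $\bff$, and if $\theta(\bff')\ne0$ whenever $0\le\bff'\le\bff$ and $\bff'\notin\{0,\bff\}$.
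\end{defi}

Let $\bff$ be adapted to $\bd$. By King's theorems \cite{King}, the $\theta$-stable representations of dimension $\bff$ have a fine moduli space $\mathcal M$. It is smooth, irreducible and projective, of dimension $1-\<\bff,\bff\>$. If $(\mathcal U_i)_{i\in Q_0}$ is a universal representation, the class
$$\ell=-\sum_{i\in Q_0}\theta(\alpha_i)\,c_1(\mathcal U_i)$$
is that of the GIT polarization. In particular it is ample.

\subsection{Main results}

Our main result is the following congruence.

\begin{theorem}\label{t:frobenius}
Let $Q$ be an acyclic quiver and $p$ be a prime. For all dimension vectors $\bd$ and $\be$, we have
$$\chi_{\be}(p\bd)\equiv\chi_{\be/p}(\bd)\pmod p .$$
Consequently, $X_{p\bd}\equiv X_{\bd}^{\,p}$ modulo $p\Z[\bu^{\pm1}]$ for every $\bd\in\Z^{Q_0}$.
\end{theorem}

The second result follows one coefficient along a ray.

\begin{theorem}\label{t:volume}
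Let $\bff$ be adapted to $\bd$, and assume that $m=\dim\mathcal M$ is at least $1$. For large $k$, the number $\chi_{k\bd-\bff}(k\bd)$ is a polynomial in $k$ of degree exactly $m$. Its leading coefficient is
$$\frac{(-1)^{m-1}}{m!}\binom{2m-2}{m-1}\int_{\mathcal M}\ell^m .$$
In particular, if $m$ is even, then $\chi_{k\bd-\bff}(k\bd)<0$ for all large $k$.
\end{theorem}

The third one goes in the opposite direction.

\begin{theorem}\label{t:parity}
Assume that the number of arrows between any two vertices of $Q$ is even and that all the $d_i$ are odd. Then the quiver grassmannians of a general representation of dimension $\bd$ have no rational cohomology in odd degrees. In particular, $\chi_{\be}(\bd)\ge0$ for every $\be$.
\end{theorem}

Let $K_r$ be the quiver with $r$ arrows from the vertex $1$ to the vertex $2$. For these quivers, theorems \ref{t:volume} and \ref{t:parity} cover complementary sets of rays.

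\begin{corol}\label{c:kronecker}
Let $r\ge3$ and let $\bd=(a,b)$, where $a,b$ are coprime positive integers with $a^2+b^2<rab$.
\begin{enumerate}
\item If $r$ is even and $a,b$ are odd, then $X_{k\bd}$ is positive for every odd $k\geq 1$.
\item In all other cases, $X_{k\bd}$ has a negative coefficient in the initial cluster for all large $k$.
\end{enumerate}
\end{corol}

\section{Generic variables and the Frobenius map}\label{s:frobenius}

\subsection{A finite group acting on the ambient variety}

Fix a prime $p$ and a primitive $p$-th root of unity $\zeta$. Let $\widetilde H\subset GL_p(\C)$ be generated by the cyclic permutation matrix and by ${\rm diag}(1,\zeta,\ldots,\zeta^{p-1})$. Its image $H$ in $PGL_p(\C)$ is isomorphic to $(\Z/p)^2$. The $\widetilde H$-module $\C^p$ is irreducible. Under conjugation, $\Mat_p(\C)$ contains each character of $H$ exactly once.

Fix $0\le\be'\le p\bd$, and write $Y'=Y(\be',p\bd)$ and $\mathcal E'=\mathcal E(\be',p\bd)$. We identify $\C^{pd_i}$ with $\C^{d_i}\otimes\C^p$ and let $\widetilde H$ act on the second factor. Scalars act trivially on $Y'$ and on the bundles $\Hom(\mathcal S_i,\mathcal Q_j)$. Therefore $H$ acts on $Y'$, and both $T_{Y'}$ and $\mathcal E'$ are $H$-equivariant.

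\begin{lemma}\label{l:fixed}
If $p$ does not divide $\be'$, then $H$ has no fixed point in $Y'$. If $\be'=p\be$, the fixed locus is $Y=Y(\be,\bd)$, and there are equivariant isomorphisms
$$T_{Y'}|_Y\simeq T_Y\otimes\Mat_p(\C),\qquad \mathcal E'|_Y\simeq\mathcal E(\be,\bd)\otimes\Mat_p(\C).$$
\end{lemma}

\begin{proof}
By Schur's lemma, the $\widetilde H$-stable subspaces of $\C^{d_i}\otimes\C^p$ are the $N\otimes\C^p$ with $N\subset\C^{d_i}$. This describes the fixed locus. The tautological bundles of $Y'$ restrict to $\mathcal S_i\otimes\C^p$ and $\mathcal Q_i\otimes\C^p$ on it. The isomorphisms follow because $T_Y=\bigoplus_i\Hom(\mathcal S_i,\mathcal Q_i)$.
\end{proof}

\subsection{Localization}

In this section cohomology has coefficients in $\F_p$. The first Chern classes of the characters of $H$ form a plane $A=\F_ps\oplus\F_pt$ in $H^2(BH)$. They generate a polynomial ring $\F_p[s,t]$. Put
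$$P(x)=\prod_{a\in A}(x+a)=x\,\kappa(x),\qquad \nu=\kappa(0)=\prod_{a\in A\setminus\{0\}}a .$$
The roots of $P$ form a finite additive subgroup of a domain, so that
\begin{equation}\label{e:additive}
P(x+y)=P(x)+P(y).
\end{equation}
The element $\nu$ is not nilpotent. Hence $\F_p$ embeds in the ring $\Lambda=H^*(BH)[\nu^{-1}]$.

We use the localization theorem for elementary abelian $p$-groups \cite{Qui,AP} in the following form. Let $H$ act holomorphically on a compact complex manifold $Y'$, with fixed locus $Y$ and normal bundle $\mathcal N$. Then the equivariant class $\ctop(\mathcal N)$ is invertible in $H^*(Y)\otimes\Lambda$, and
\begin{equation}\label{e:loc}
\int_{Y'}\omega=\int_Y\frac{\omega|_Y}{\ctop(\mathcal N)}\quad\text{in }\Lambda,
\end{equation}
for every $\omega\in H^*_H(Y')$. The right-hand side is zero if $Y$ is empty.

\subsection{Proof of theorem \ref{t:frobenius}}

Let $z$ be an indeterminate of degree $2$. For an equivariant bundle $\mathcal V$ of rank $n$, put $C_z(\mathcal V)=\sum_jc_j(\mathcal V)z^{n-j}$, where the Chern classes are equivariant. This polynomial is monic, so it is invertible as a Laurent series in $z^{-1}$. Consider
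$$I(z)=\int_{Y'}\frac{C_z(T_{Y'})\,\ctop(\mathcal E')}{C_z(\mathcal E')}\ \in H^*(BH)((z^{-1})).$$
We compute the coefficient of $z^0$ in two ways.

The series $I(z)$ is homogeneous of degree $0$. Its coefficient of $z^0$ therefore lies in $H^0(BH)=\F_p$ and can be computed after forgetting the action of $H$. By lemma \ref{l:chern}, it is the class of $\chi_{\be'}(p\bd)$ modulo $p$.

If $p$ does not divide $\be'$, then $I(z)$ vanishes in $\Lambda((z^{-1}))$ by lemma \ref{l:fixed} and \eqref{e:loc}. This gives $\chi_{\be'}(p\bd)\equiv0$.

Suppose now that $\be'=p\be$. Let $x$ run over the Chern roots of $T_Y$ and $y$ over those of $\mathcal E=\mathcal E(\be,\bd)$. By lemma \ref{l:fixed}, the equivariant Chern roots of $T_{Y'}|_Y$ and $\mathcal E'|_Y$ are the $x+a$ and the $y+a$, with $a\in A$. Those of the normal bundle are the $x+a$ with $a\neq0$. So \eqref{e:loc} reads
$$I(z)=\int_Y\ \prod_x\frac{P(z+x)}{\kappa(x)}\ \prod_y\frac{y\,\kappa(y)}{P(z+y)}
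=\int_Y\frac{\Theta(T_Y)}{\Theta(\mathcal E)}\,\ctop(\mathcal E),$$
where $\Theta$ is the multiplicative characteristic class attached to the invertible power series $P(z+x)/\kappa(x)$ in $x$.

Let $Z=\Gr_{\be}(M)$ for a general $M\in\rep(Q,\bd)$. It has class $\ctop(\mathcal E)$ in $Y$ and normal bundle $\mathcal E|_Z$. Hence $I(z)=\int_Z\Theta(T_Z)$. By \eqref{e:additive}, we have
$$\frac{P(z+x)}{\kappa(x)}=x+\frac{P(z)}{\kappa(x)}.$$
Letting $x$ now run over the Chern roots of $T_Z$, we obtain
$$I(z)=\int_Z\ \prod_x\Bigl(x+\frac{P(z)}{\kappa(x)}\Bigr)\quad\text{in }\Lambda((z^{-1})).$$
This is a polynomial in $z$. Since $P(0)=0$, its coefficient of $z^0$ is $\int_Z\ctop(T_Z)=\chi_{\be}(\bd)$. Comparing the two computations proves the first assertion.

The exponents in \eqref{e:X} are linear in the pair $(\be,\bd)$. For $\bd\in\N^{Q_0}$, it follows that
$$X_{p\bd}\equiv X_{\bd}\bigl((u_i^p)_{i\in Q_0}\bigr)\equiv X_{\bd}^{\,p}\pmod p .$$
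The case of $\bd\in\Z^{Q_0}$ follows from $[p\bd]_+=p[\bd]_+$. \qed

\section{Generic variables and moduli spaces}\label{s:moduli}

We keep the notations and hypotheses of theorem \ref{t:volume}. We fix an integer $k$ such that $k>|\<\bff',\bff'\>|$ for all $0\le\bff'\le\bff$, and a general representation $M$ of dimension $k\bd$.

\subsection{Small quotients of a large general representation}

\begin{lemma}\label{l:quotients}
Every quotient of $M$ of dimension $\bff$ is $\theta$-stable. Conversely, every non-zero morphism from $M$ to a $\theta$-stable representation of dimension $\bff$ is surjective.
\end{lemma}

\begin{proof}
Suppose that $M$ has a quotient of dimension $\bff'\le\bff$. By lemma \ref{l:chern},
$$0\le\<k\bd-\bff',\bff'\>=k\,\theta(\bff')-\<\bff',\bff'\>.$$
The choice of $k$ forces $\theta(\bff')\ge0$. As $\bff$ is adapted, the inequality is strict unless $\bff'\in\{0,\bff\}$.

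If $S$ is a quotient of $M$ of dimension $\bff$, then $\theta$ is thus positive on the proper non-zero quotients of $S$, which means that $S$ is stable. If $S$ is stable and $\varphi:M\to S$ is non-zero, then $\theta(\ddim\im\varphi)\ge0$, which forces $\im\varphi=S$.
\end{proof}

Consider the two vector bundles
$$\mathcal F=\bigoplus_{i\in Q_0}\mathcal U_i^{\oplus d_i},\qquad
\mathcal G=\bigoplus_{(i\to j)\in Q_1}\mathcal U_j^{\oplus d_i}$$
on $\mathcal M$. They have the same rank because $\theta(\bff)=0$, and $c_1(\mathcal G)-c_1(\mathcal F)=\ell$. The representation $M$ defines a morphism $\mathcal F^{\oplus k}\to\mathcal G^{\oplus k}$. Over a point $S$ of $\mathcal M$, it is given by
$$\bigoplus_i\Hom(M_i,S_i)\longrightarrow\bigoplus_{\gamma:i\to j}\Hom(M_i,S_j),\qquad
(\varphi_i)\longmapsto(\varphi_jM_\gamma-S_\gamma\varphi_i),$$
and its kernel is $\Hom_Q(M,S)$. Let $\pi:\P\to\mathcal M$ be the bundle of lines in $\mathcal F^{\oplus k}$. We obtain a section of $\mathcal G^{\oplus k}\otimes\mathcal O(1)$ on $\P$.

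\begin{lemma}\label{l:zero}
This section is transverse, and its zero scheme is isomorphic to $\Gr_{k\bd-\bff}(M)$.
\end{lemma}

\begin{proof}
A point of the zero scheme with values in a scheme $T$ is an isomorphism class of pairs $(S,\varphi)$. Here $S$ is a family of $\theta$-stable representations of dimension $\bff$ over $T$, and $\varphi:M\otimes\mathcal O_T\to S$ is a morphism which is non-zero on every fibre. By lemma \ref{l:quotients}, these pairs are exactly the locally free quotients of $M\otimes\mathcal O_T$ of dimension $\bff$. So the two schemes represent the same functor.

By lemma \ref{l:chern}, the zero scheme is then empty or smooth of dimension $\<k\bd-\bff,\bff\>=m-1$. This equals $\dim\P-{\rm rk}\,\mathcal G^{\oplus k}$, so the section is transverse.
\end{proof}

\subsection{Proof of theorem \ref{t:volume}}

Let $a_j$ and $b_j$ be the Chern roots of $\mathcal F$ and $\mathcal G$, and let $h=c_1(\mathcal O(1))$. The Euler sequence gives $c(T_\P)=c(T_{\mathcal M})\prod_j(1+h+a_j)^k$. By lemma \ref{l:zero} and the Gauss-Bonnet theorem,
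$$\chi_{k\bd-\bff}(k\bd)=\int_\P c(T_{\mathcal M})\prod_j\frac{(1+h+a_j)^k(h+b_j)^k}{(1+h+b_j)^k}.$$
Let $\Res$ denote the coefficient of $h^{-1}$ in $H^*(\mathcal M,\Q)((h))$. For a power series $G(h)$, the projective bundle formula says that $\pi_*G(h)=\Res\bigl(G(h)\prod_j(h+a_j)^{-k}\bigr)$. Therefore
$$\chi_{k\bd-\bff}(k\bd)=\int_{\mathcal M}c(T_{\mathcal M})\,\Res R^k,
\qquad R=\prod_j\frac{(1+h+a_j)(h+b_j)}{(h+a_j)(1+h+b_j)}.$$
The series $R$ does not depend on $k$. Since $\mathcal F$ and $\mathcal G$ have the same rank, we have
$$R=1+\Bigl(\frac1h-\frac1{1+h}\Bigr)\ell+\cdots=1+\frac{\ell}{h(1+h)}+\cdots,$$
where the omitted terms have coefficients in $H^{\ge4}(\mathcal M,\Q)$. It follows that $(R-1)^{m+1}=0$ and $(R-1)^m=\ell^mh^{-m}(1+h)^{-m}$. Thus
$$\chi_{k\bd-\bff}(k\bd)=\sum_{n=0}^m\binom kn\int_{\mathcal M}c(T_{\mathcal M})\,\Res(R-1)^n$$
is a polynomial in $k$. The coefficient of $\binom km$ in this sum is
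$$\binom{-m}{m-1}\int_{\mathcal M}\ell^m=(-1)^{m-1}\binom{2m-2}{m-1}\int_{\mathcal M}\ell^m .$$
The last integral is positive because $\ell$ is ample. \qed

\section{A parity condition for positivity}\label{s:parity}

In this section we assume the hypotheses of theorem \ref{t:parity}. They are only used through the following consequence:
\begin{equation}\label{e:even}
\<\bv,\bd-\bv\>\ \text{ is even for every }\bv\in\Z^{Q_0}.
\end{equation}

\subsection{Two dual families of quiver grassmannians}

Let $I_i$ and $P_i$ be the indecomposable injective and projective representations at the vertex $i$. Put
$$I=\bigoplus_{i\in Q_0}I_i^{\oplus d_i},\qquad
J=\bigoplus_{(i\to j)\in Q_1}I_i^{\oplus d_j},\qquad
L=\bigoplus_{(i\to j)\in Q_1}P_i^{\oplus d_j},$$
and $E=\Hom_Q(I,J)$. Every representation $M$ of dimension $\bd$ has a standard resolution $0\to M\to I\to J\to0$. So the surjective morphisms form a dense open subset of $E$, and their kernels form a family containing every isomorphism class of dimension $\bd$. In particular, the kernel of a general $\varphi\in E$ is a general representation of dimension $\bd$.

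We recall the shape of the quiver grassmannians of an injective representation $V$. For each $i$, the map $V_i\to\bigoplus_{i\to j}V_j$ is surjective. A subrepresentation $N$ is obtained by starting at the sinks and choosing each $N_i$ in the preimage of $\bigoplus_{i\to j}N_j$. Thus $\Gr_{\be}(V)$ is either empty or a tower of Grassmann bundles of dimension $\<\be,\ddim V-\be\>$. The same description holds for a family of injective representations.

Fix $\be$ such that $\Gr_{\be}(I)$ is non-empty. For $N\in\Gr_{\be}(I)$, the restriction map $E\to\Hom_Q(N,J)$ is surjective. Its transpose is the inclusion of $\Hom_Q(L,N)$ in $E^*=\Hom_Q(L,I)$. Hence
$$Z_{\be}=\{(N,\varphi)\ :\ \varphi(N)=0\}\subset\Gr_{\be}(I)\times E,$$
$$W_{\be}=\{(N,\xi)\ :\ \im\xi\subset N\}\subset\Gr_{\be}(I)\times E^*$$
are vector subbundles, and each one is the annihilator of the other. Their dimensions are
\begin{equation}\label{e:dims}
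\dim Z_{\be}=\dim E+\<\be,\bd-\be\>,\qquad \dim W_{\be}=\<\be,\bd-\be\>+2\<\be,\ddim J\>.
\end{equation}
Let $\rho:Z_{\be}\to E$ and $\sigma:W_{\be}\to E^*$ be the projections. They are projective, and $\rho^{-1}(\varphi)=\Gr_{\be}(\ker\varphi)$.

\begin{lemma}\label{l:strata}
Let $\Sigma_{\bv}=\{\xi\in E^*:\ddim\im\xi=\bv\}$. If $\Sigma_{\bv}$ is non-empty, it is smooth, irreducible and of even dimension. The sheaves $R^n\sigma_*\Q$ are locally constant on each $\Sigma_{\bv}$, and they vanish for odd $n$.
\end{lemma}

\begin{proof}
The map $\xi\mapsto(\im\xi,\xi)$ identifies $\Sigma_{\bv}$ with an open subset of $W_{\bv}$. The first assertion then follows from \eqref{e:even} and \eqref{e:dims}.

The fibre of $\sigma$ over $\xi\in\Sigma_{\bv}$ is $\Gr_{\be-\bv}(I/\im\xi)$. The quotient $I/\im\xi$ is injective because the path algebra is hereditary. So $\sigma^{-1}(\Sigma_{\bv})$ is either empty or a tower of Grassmann bundles over $\Sigma_{\bv}$. The second assertion follows by proper base change.
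\end{proof}

\subsection{Proof of theorem \ref{t:parity}}

By the decomposition theorem \cite{BBD}, we can write
$$R\sigma_*\Q[\dim W_{\be}]\simeq\bigoplus_\lambda\mathcal K_\lambda[s_\lambda],$$
where the $\mathcal K_\lambda$ are simple perverse sheaves on $E^*$. We first show that each $s_\lambda$ is even.

The cohomology sheaves of $\mathcal K_\lambda$ are direct summands of the $R^n\sigma_*\Q$, so they are locally constant on each $\Sigma_{\bv}$. The support of $\mathcal K_\lambda$ is irreducible, hence it is the closure of one $\Sigma_{\bv}$. At a general point of $\Sigma_{\bv}$, the stalk of $\mathcal K_\lambda$ is non-zero in degree $-\dim\Sigma_{\bv}$. Therefore $R^n\sigma_*\Q\neq0$ for
$$n=\dim W_{\be}-\dim\Sigma_{\bv}-s_\lambda.$$
The integers $n$ and $\dim\Sigma_{\bv}$ are even by lemma \ref{l:strata}, and $\dim W_{\be}$ is even by \eqref{e:even} and \eqref{e:dims}. So $s_\lambda$ is even.

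Let $\Phi$ be the Fourier-Sato transform from monodromic complexes on $E^*$ to monodromic complexes on $E$. With the usual normalization, it preserves perverse sheaves. It also commutes with proper direct image along the base of a trivial bundle, and it exchanges the perverse constant sheaves of a subbundle and of its annihilator, see \cite{Bry}. The morphism $\sigma$ is $\C^*$-equivariant, so $\Phi$ applies and gives
$$R\rho_*\Q[\dim Z_{\be}]\simeq\bigoplus_\lambda\Phi(\mathcal K_\lambda)[s_\lambda].$$
At a general $\varphi\in E$, the stalk of the perverse sheaf $\Phi(\mathcal K_\lambda)$ is concentrated in degree $-\dim E$. Hence $H^n(\Gr_{\be}(\ker\varphi),\Q)$ can be non-zero only if
$$n=\dim Z_{\be}-\dim E-s_\lambda=\<\be,\bd-\be\>-s_\lambda$$
for some $\lambda$. All these integers are even. \qed

\section{Examples: generalized Kronecker quivers}\label{s:examples}

In this section $Q=K_r$. Different vectors $\be$ give different monomials in \eqref{e:X}, so the numbers $\chi_{\be}(\bd)$ are the coefficients of $X_{\bd}$.

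\subsection{Proof of corollary \ref{c:kronecker}}

Put $\bff=(ra-b,a)$. The inequality $a^2<b(ra-b)$ shows that its entries are positive. They are coprime, and
$$\<\bd,\bff\>=0,\qquad \<\bff,\bff\>=a^2+b^2-rab<0 .$$
Thus $\bff$ is a Schur root \cite{Kac}. By \cite[Theorem 6.1]{Sch}, a general representation of dimension $\bff$ is stable for some linear form vanishing on $\bff$. Such a form must be negative on $\alpha_2$, so it is a positive multiple of $\theta=\<\bd,-\>$. As the kernel of $\theta$ in $\Z^2$ is $\Z\bff$, the vector $\bff$ is adapted to $\bd$.

The moduli space has dimension $m=1+rab-a^2-b^2\geq 2$. Since $a$ and $b$ are coprime, $m$ is odd exactly when $r$ is even and $a,b$ are odd. In all other cases theorem \ref{t:volume} gives a negative coefficient for large $k$. This proves (2).

Assume now that $r$ is even and that $a,b,k$ are odd. By theorem \ref{t:parity}, the expansion of $X_{k\bd}$ in the initial cluster has non-negative coefficients. Every other cluster is reached by successive reflections at sinks and sources.

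Let $\bv$ be a dimension vector with $\<\bv,\bv\><0$. Then $v_1<rv_2$ and $v_2<rv_1$, so a general representation of dimension $\bv$ has no simple direct summand. A reflection functor sends it to a general representation of dimension $(rv_2-v_1,v_2)$ or $(v_1,rv_1-v_2)$ of the reflected quiver, with the same cluster character \cite[Lemma 5.2]{DWZ}. These operations preserve the value of the quadratic form and, since $r$ is even, the parities of the entries. In every cluster, $X_{k\bd}$ is thus the generic variable of a dimension vector with odd entries. Theorem \ref{t:parity} now gives (1). \qed

\subsection{Some computations}

\begin{example}
For $r\ge3$, a general representation of dimension $(2,2)$ has no subrepresentation of dimension $(1,1)$. Writing $F_{\bd}=\sum_{\be}\chi_{\be}(\bd)y_1^{e_1}y_2^{e_2}$, we get $F_{(1,1)}=1+y_2+y_1y_2$ and
$$F_{(2,2)}=1+2y_2+y_2^2(1+y_1)^2=F_{(1,1)}^2-2y_1y_2 .$$
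So the congruence of theorem \ref{t:frobenius} is not an equality.

For $r=2$, let $z=X_{(1,1)}$. The Caldero-Zelevinsky basis contains $1$, $z$ and $z^2-1$. The square of $z$ is therefore not congruent modulo $2$ to an element of that basis.
\end{example}

\begin{example}
Take $\bd=(1,1)$, so that $\bff=(r-1,1)$ and $\mathcal M\simeq\P^{r-1}$. For $r=3$ and large $k$, the quiver grassmannian of lemma \ref{l:zero} is a smooth plane curve of degree $k$, with Euler characteristic $3k-k^2$. For $r=4$, it is a smooth surface of degree $k$ in $\P^3$, with Euler characteristic $k^3-4k^2+6k$. The leading terms agree with theorem \ref{t:volume}. By corollary \ref{c:kronecker}, the elements $X_{(k,k)}$ with $k$ odd are all positive in $\mathcal A(K_4)$.
\end{example}

\begin{example}
When $\<\be,\bff\>=0$, the number $\chi_{\be}(\be+\bff)$ is the dimension of the space of semi-invariants of weight $\<\be,-\>$ on $\rep(Q,\bff)$, see \cite{DSW}. Take $\be=(1,r-1)$ and $\bff=(1,1)$. Then theorem \ref{t:frobenius} says that the space of $SL_p\times SL_p$-invariants of degree $p^2$ of $r$ matrices of size $p\times p$ has dimension congruent to $r$ modulo $p$. For $p=2$ and $r=1,\ldots,6$, these dimensions are $1,6,21,56,125,246$.
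\end{example}

\section{Questions}\label{s:questions}

\subsection{Stronger congruences}

The localization used in section \ref{s:frobenius} only detects integers modulo $p$. The answer to the following question is positive whenever $X_{k\bd}=X_{\bd}^k$ holds for all $k$, but we could not decide it in general.

\begin{question}
Is $X_{p^n\bd}$ congruent to $X_{p^{n-1}\bd}\bigl((u_i^p)_{i\in Q_0}\bigr)$ modulo $p^n$ for every $n\geq1$?
\end{question}

Our proof also needs the transversality in lemma \ref{l:chern}, which is not available for quivers with relations.

\begin{question}
Is the $p$-th power of every element of Lusztig's dual semicanonical basis congruent modulo $p$ to an element of that basis?
\end{question}

\subsection{The remaining case in rank two}

In case (1) of corollary \ref{c:kronecker}, neither theorem \ref{t:volume} nor theorem \ref{t:parity} decides what happens for even $k$.

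\begin{question}
Let $r\geq4$ be even and let $\bd$ be a primitive imaginary root of $K_r$ with odd entries. Does $X_{k\bd}$ have a negative coefficient for all large even $k$?
\end{question}

\end{document}
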